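# Dromions with Different Phase Velocities in the Long Wave–Short Wave Resonance Interaction Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known dromions of the (2+1)-dimensional long wave–short wave resonance interaction (LSRI) equation all move with unit speed in the transverse direction. Radha, Senthil Kumar, Lakshmanan, Tang and Lou left open whether multidromions with different phase velocities exist. We construct smooth $N$-dromion solutions with any distinct nonzero speeds and an arbitrary localized envelope $w(x)$, and we compute their collisions. The dromions can also be made to follow $N$ independently prescribed laws of motion. In these solutions $|S|^2=O(w)$ and the long wave behaves like $-w^{-2}$. We prove that this growth is the exact threshold: below it, every dromion has unit speed and there are no instantons. With a bounded long wave, the new solutions can be realized up to a uniform error $\varepsilon$ by a long wave of size $\varepsilon^{-4}$, and this exponent is optimal.

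## 1. Introduction

Dromions are exponentially localized waves in two space dimensions that are guided by a mean field. In the Davey–Stewartson I equation their velocities are free parameters [1, 2]. The situation has looked different for the LSRI equation [3]

$$
i(S_t+S_y)-S_{xx}+LS=0,\qquad L_t=2(|S|^2)_x, \tag{1}
$$

in which $S$ is a complex short wave and $L$ is a real long wave.

Lai and Chow [4] found a single dromion of (1). Radha et al [5] then obtained, by Painlevé truncation, the family

$$
S=\frac{\sqrt{\phi_{1x}F_3'}\;e^{i\theta}}{\phi_1(x,y)+F_2(y)+F_3(t-y)},\qquad \theta_x=\frac{\phi_{1y}+F_2'}{2\phi_{1x}}, \tag{2}
$$

with three arbitrary functions. From it they derived multidromions and instantons, the latter being localized in time as well as in space. All their dromions move with speed 1 along $y$. They posed the construction of multidromions with different phase velocities as an open problem, and suggested looking for further solutions of a trilinear equation for the singular manifold. Later work produced dromions by dressing [6] and in the two-component system [7]. Line solitons, which are not localized, were studied in [8, 9]. We know of no multidromion of (1) with different speeds along $y$.

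In this paper we solve the problem. Theorems 1 and 2 give $N$ dromions with any distinct nonzero speeds, or with prescribed accelerated motions. For $N\ge2$ the solutions of Theorem 1 lie outside the family (2). Theorems 3 and 4 determine how large the long wave has to be for such motion to occur.

Several of our tools are classical. Gram determinants come from the binary Darboux transformation [10, 11], and (1) is, after a change of variables, the equation treated by inverse scattering in [12]. Potentials that fall so fast that probability can pass through infinity are the limit-circle potentials of spectral theory [13]; examples close to ours appear in [14, 15]. We also use Milne's amplitude–phase representation [16]. The new step is to use the flux through $x=\pm\infty$ to give each dromion its own speed, and to show that this flux is unavoidable.

The paper is arranged as follows. Section 2 shows that the trilinear equation cannot lead beyond (2). Section 3 sets up the determinant solutions, and Section 4 constructs the dromions. Section 5 treats the size of the long wave, and Section 6 concludes. The appendix contains the construction with a bounded long wave.

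We use the variables $s=y$ and $\tau=t-y$, in which (1) reads

$$
iS_s-S_{xx}+LS=0,\qquad L_\tau=2(|S|^2)_x . \tag{3}
$$

Note that $S_s=S_t+S_y$. The letters $C$, $c_0$ and $\delta$ denote positive constants independent of $(x,y,t)$.

## 2. The truncated Painlevé expansion

The scheme of [5] substitutes

$$
S=\frac{q_0}{\phi},\qquad S^*=\frac{r_0}{\phi},\qquad L=\frac{L_0}{\phi^2}+\frac{L_1}{\phi}+L_2(x,y)
$$

into (1), with $\phi_x\phi_t\neq0$, and sets each power of $\phi$ to zero. The order $\phi^{-3}$ gives $L_0=2\phi_x^2$ and $q_0r_0=\phi_x\phi_t$. The order $\phi^{-2}$ gives

$$
\begin{aligned}
-iq_0(\phi_t+\phi_y)+2q_{0x}\phi_x+q_0\phi_{xx}+L_1q_0&=0,\\
ir_0(\phi_t+\phi_y)+2r_{0x}\phi_x+r_0\phi_{xx}+L_1r_0&=0,\\
L_{0t}-L_1\phi_t&=2(q_0r_0)_x .
\end{aligned}
$$

Divide the first two equations by $q_0$ and $r_0$ and add them. The sum and the third equation give, respectively,

$$
L_1=-2\phi_{xx}-\frac{\phi_x\phi_{xt}}{\phi_t},\qquad L_1=-2\phi_{xx}+\frac{2\phi_x\phi_{xt}}{\phi_t}.
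$$

Hence $\phi_{xt}=0$. (The second expression agrees with [7]. In equation (18) of [5] its last term has the opposite sign, which leads to the same conclusion.)

The separated form $\phi=\phi_1(x,y)+\phi_2(y,t)$ is therefore forced before the trilinear equation $L_{1t}=0$ is reached. No other solution of that equation can be used in this scheme. We replace $\phi$ by a matrix instead.

## 3. Gram determinant approach

### 3.1 The solution formula

The following form of the binary Darboux transformation is standard. We verify it for completeness.

**Lemma 1.** *Let $V(x,s)$ be real, and let $\chi(x,s)\in\mathbb C^N$ solve $i\chi_s-\chi_{xx}+V\chi=0$. Let $\beta(\tau)\in\mathbb C^N$. Suppose that the Hermitian matrices $\Omega(x,s)$ and $B(\tau)$ satisfy*

$$
\Omega_x=\chi\chi^\dagger,\qquad \Omega_s=i(\chi\chi_x^\dagger-\chi_x\chi^\dagger),\qquad B'=\beta\beta^\dagger, \tag{4}
$$

*and that $M=\Omega+B$ is positive definite. Then*

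$$
S=\beta^\dagger M^{-1}\chi,\qquad L=V-2(\log\det M)_{xx} \tag{5}
$$

*solve (3).*

*Proof.* Put $\psi=M^{-1}\chi$ and $u=\chi^\dagger\psi=(\log\det M)_x$. Then $u_\tau=-|S|^2$, which gives the second equation of (3). Differentiating $M\psi=\chi$ gives $M\psi_x=\chi_x-u\chi$ and

$$
M\psi_{xx}=\chi_{xx}-u\chi_x-(u_x+\chi^\dagger\psi_x)\chi,\qquad iM\psi_s=i\chi_s-u\chi_x+(\chi_x^\dagger\psi)\chi .
$$

Since $u_x=\chi_x^\dagger\psi+\chi^\dagger\psi_x$, subtraction yields $M(i\psi_s-\psi_{xx})=(2u_x-V)\chi$. Multiplying by $\beta^\dagger M^{-1}$ gives the first equation. ∎

### 3.2 A background with an arbitrary envelope

For a smooth positive function $w(x)$, define

$$
V=\frac{(\sqrt w)''}{\sqrt w}-\frac1{w^2},\qquad g_\pm=\sqrt w\,\exp\Big(\pm i\int_0^x\frac{dx'}{w}\Big). \tag{6}
$$

Then $g_\pm''=Vg_\pm$ and $g_-g_+'-g_+g_-'=2i$. Take distinct real numbers $\lambda_1,\dots,\lambda_N$ and put

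$$
\chi_j=e^{\lambda_js}f_j(x),\qquad \Omega_{jk}=e^{(\lambda_j+\lambda_k)s}\,Y_{jk}(x),\qquad f_j''=(V+i\lambda_j)f_j . \tag{7}
$$

Each $\chi_j$ solves the linear equation of Lemma 1. Nonzero functions $f_j$ are linearly independent on every interval, because they belong to different eigenvalues.

Write $f_j=a_jg_++b_jg_-$ and $f_j'=a_jg_+'+b_jg_-'$. Variation of constants gives

$$
a_j'=\tfrac12\lambda_jg_-f_j,\qquad b_j'=-\tfrac12\lambda_jg_+f_j . \tag{8}
$$

With $n_j=(|a_j|^2+|b_j|^2)^{1/2}$ it follows, when $w'$ is bounded, that

$$
|(\log n_j)'|\le|\lambda_j|w,\qquad |f_j|\le\sqrt{2w}\,n_j,\qquad |f_j'|\le Cn_j/\sqrt w . \tag{9}
$$

The expression $i(f_j\bar f_k'-f_j'\bar f_k)$ equals $2(a_j\bar a_k-b_j\bar b_k)$, and its derivative is $(\lambda_j+\lambda_k)f_j\bar f_k$. The conditions (4) on $\Omega$ therefore become

$$
Y'=ff^\dagger,\qquad (\lambda_j+\lambda_k)Y_{jk}=2(a_j\bar a_k-b_j\bar b_k). \tag{10}
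$$

Given the first condition, the second need only be checked in the limit $x\to-\infty$.

We call $w$ an *envelope* if it is smooth, positive and integrable and $w''$ is bounded. Positivity gives $w'^2\le2w\sup|w''|$. Hence $\sqrt w$ is Lipschitz, $w\to0$ at infinity, and

$$
V=-w^{-2}+O(w^{-1}).
$$

For example, $w=\operatorname{sech}^2x$ gives $V=1-2\operatorname{sech}^2x-\cosh^4x$.

For an envelope, the linear system (8) has integrable coefficients. Its solutions are bounded, and their limits at $-\infty$ can be prescribed. We choose

$$
(a_j,b_j)(-\infty)=(1,0),\quad(0,1),\quad(1,1)\qquad\text{for}\qquad\lambda_j>0,\quad\lambda_j<0,\quad\lambda_j=0,
$$

respectively, and set

$$
Y=Y^0+\int_{-\infty}^xff^\dagger dx',\qquad
Y^0_{jk}=\begin{cases}2/(|\lambda_j|+|\lambda_k|),&\lambda_j\lambda_k\ge0,\\ 0,&\lambda_j\lambda_k<0.\end{cases} \tag{11}
$$

If some $\lambda_j=0$, the entry $Y^0_{jj}$ is not defined by (11) and is not restricted by (10). We take it large.

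With these choices (10) holds. The two blocks of $Y^0$ with $\lambda_j>0$ and $\lambda_j<0$ are Gram matrices of distinct exponentials, so $Y^0>0$. Consequently

$$
C^{-1}I\le Y(x)\le CI,\qquad |f|\le C\sqrt w,\qquad |f'|\le C/\sqrt w . \tag{12}
$$

### 3.3 A normal form

One algebraic estimate controls all the solutions below.

**Lemma 2.** *Let $\chi,\Omega$ be as in (7) and (10), and let $w\le\Gamma$. Suppose that at a given point there are positive diagonal matrices $D_1,D_2$ with the following properties.*

- *The matrices $\tilde Y=D_1^{-1}\Omega D_1^{-1}$ and $K=D_2^{-1}BD_2^{-1}$ lie between $\Gamma^{-1}I$ and $\Gamma I$.*
- *The vectors $\tilde f=D_1^{-1}\chi$ and $c=D_2^{-1}\beta$ satisfy $|\tilde f|\le\Gamma\sqrt w$ and $|c|\le\Gamma$. Also $|D_1^{-1}\chi_x|\le\Gamma/\sqrt w$.*

*Define $\xi_j$ by $e^{\xi_j}=(D_1)_{jj}/(D_2)_{jj}$. Then, with $C$ depending only on $\Gamma$ and the $\lambda_j$,*

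$$
|S|\le C\sqrt w\sum_ke^{-|\xi_k|},\qquad |S_s|\le C\sqrt w,\qquad |L-V|\le C. \tag{13}
$$

*Moreover, fix $j$ and let $A=\{k\ne j:\xi_k>0\}$ and $Z=\{k\ne j:\xi_k\le0\}$. Then*

$$
|S-S_j|\le C\sqrt w\sum_{k\ne j}e^{-|\xi_k|},\qquad S_j=\frac{\hat c^{\,*}\hat f}{e^{\xi_j}\hat Y+e^{-\xi_j}\hat K}, \tag{14}
$$

*where*

$$
\begin{aligned}
\hat f&=\tilde f_j-\tilde Y_{jA}\tilde Y_{AA}^{-1}\tilde f_A,&\qquad \hat Y&=\tilde Y_{jj}-\tilde Y_{jA}\tilde Y_{AA}^{-1}\tilde Y_{Aj},\\
\hat c&=c_j-K_{jZ}K_{ZZ}^{-1}c_Z,&\qquad \hat K&=K_{jj}-K_{jZ}K_{ZZ}^{-1}K_{Zj}.
\end{aligned}
$$

*Proof.* Put $D=(D_1^2+D_2^2)^{1/2}$, $P=D^{-1}D_1$ and $Q=D^{-1}D_2$. Then $P^2+Q^2=I$ and $M=DHD$, where

$$
H=P\tilde YP+QKQ\ge\Gamma^{-1}I,\qquad S=c^\dagger QH^{-1}P\tilde f. \tag{15}
$$

Since $H^{-1}$ is uniformly bounded, $QH^{-1}P$ is a Lipschitz function of the diagonal pair $(P,Q)$ on the set $P^2+Q^2=I$.

Replace $(P_k,Q_k)$ by $(1,0)$ for $k\in A$ and by $(0,1)$ for $k\in Z$. This moves the $k$th pair by at most $2e^{-|\xi_k|}$, which accounts for the error in (14). After the replacement, the system $Hz=P\tilde f$ gives

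$$
z_A=\tilde Y_{AA}^{-1}(\tilde f_A-P_j\tilde Y_{Aj}z_j),\qquad z_Z=-Q_jK_{ZZ}^{-1}K_{Zj}z_j,\qquad (P_j^2\hat Y+Q_j^2\hat K)z_j=P_j\hat f .
$$

Therefore $c^\dagger Qz=Q_j\hat c^{\,*}z_j=S_j$, which proves (14). Since $\hat Y,\hat K\ge\Gamma^{-1}$, we have $|S_j|\le C\sqrt w\,e^{-|\xi_j|}$. This gives the first bound in (13).

With $\Lambda=\operatorname{diag}(\lambda_j)$ we have

$$
S_s=\beta^\dagger M^{-1}\big[\Lambda\chi-(\Lambda\Omega+\Omega\Lambda)M^{-1}\chi\big],\qquad
V-L=4\operatorname{Re}(\chi_x^\dagger M^{-1}\chi)-2(\chi^\dagger M^{-1}\chi)^2 .
$$

Insert $M=DHD$. All factors $D$ cancel, because $\Lambda$ commutes with $D$, and the other two bounds follow. ∎

## 4. New localized solutions of the LSRI equation

### 4.1 One dromion of arbitrary speed

The mechanism can be seen in an elementary case. For real $\kappa\ne-1$, take $\phi_1=e^{\kappa y}(2+\tanh x)$, $F_2=0$ and $F_3=e^{t-y}$ in (2). Then

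$$
|S|^2=\frac{\operatorname{sech}^2x}{4(2+\tanh x)}\,\operatorname{sech}^2\frac{(1+\kappa)y-t+\log(2+\tanh x)}2 .
$$

This is a dromion of speed $1/(1+\kappa)$. It solves (1) by Lemma 1, with $\Omega=\phi_1$, $B=F_3$ and

$$
V=1-2\operatorname{sech}^2x-\tfrac14\kappa^2(2+\tanh x)^2\cosh^4x .
$$

For $\kappa\ne0$, mass enters from one end of the $x$-axis and leaves at the other. To obtain several speeds at once we need several such states in one potential, and Section 3.2 supplies them.

### 4.2 $N$ dromions with distinct speeds

Let $v_1,\dots,v_N$ be distinct nonzero real numbers, and let $y_1,\dots,y_N$ be real. Choose distinct $\mu_j>0$ such that the numbers

$$
\lambda_j=\mu_j\,\frac{1-v_j}{v_j}
$$

are also distinct. A generic choice has this property. Put

$$
\beta_j=e^{\mu_j(\tau+y_j/v_j)},\qquad B_{jk}=\frac{\beta_j\beta_k}{\mu_j+\mu_k},\qquad \xi_j=\frac{\mu_j}{v_j}(y-y_j-v_jt). \tag{16}
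$$

Define the index sets $A_j^+=\{k:v_j/v_k>1\}$ and $A_j^-=\{k:v_j/v_k<1\}$, and set

$$
\hat Y_j^\pm(x)=\frac{\det Y_{A_j^\pm\cup\{j\}}(x)}{\det Y_{A_j^\pm}(x)},\qquad
\hat c_j^\pm=\prod_{k\in A_j^\mp}\frac{\mu_j-\mu_k}{\mu_j+\mu_k}.
$$

Here $Y_A$ is the principal submatrix indexed by $A$, and an empty determinant is 1.

**Theorem 1.** *For every envelope $w$, formulas (5), (7), (11) and (16) define a smooth solution of (1) on $\mathbb R^3$ with the following properties.*

*(i) Everywhere,*

$$
|S|\le C\sqrt{w(x)}\sum_je^{-|\xi_j|},\qquad |S_t+S_y|\le C\sqrt{w(x)},\qquad |L-V(x)|\le C .
$$

*(ii) There are travelling waves $S_j^\pm(x,y-v_jt)$ such that, as $t\to\pm\infty$,*

$$
\Big|S-\sum_jS_j^\pm\Big|\le C\sqrt{w(x)}\,e^{-\delta|t|}.
$$

*Their intensities are*

$$
|S_j^\pm|^2=\frac{\mu_j}2\,(\log\hat Y_j^\pm)'\,\operatorname{sech}^2\Big(\xi_j+\frac12\log\frac{2\mu_j\hat Y_j^\pm}{(\hat c_j^\pm)^2}\Big). \tag{17}
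$$

*(iii) Every one of these dromions has positive mass,*

$$
m_j^\pm=\iint|S_j^\pm|^2dx\,dy=|v_j|\log\frac{\hat Y_j^\pm(+\infty)}{\hat Y_j^\pm(-\infty)}>0,
$$

*and the collision conserves $\sum_jm_j/v_j$.*

*Proof.* Take $D_1=\operatorname{diag}(e^{\lambda_js})$ and $D_2=\operatorname{diag}(\beta_j)$. Then $\tilde Y=Y$, $\tilde f=f$ and $c_j=1$. The matrix $K_{jk}=1/(\mu_j+\mu_k)$ is constant and positive definite. The $\xi_j$ of Lemma 2 are those of (16). By (12), Lemmas 1 and 2 apply everywhere, which proves (i).

For (ii), let $S_j^\pm$ be the function $S_j$ of (14) with $A=A_j^\pm$ and $Z=A_j^\mp$. Consider the strips $|y-y_j-v_jt|\le\eta|t|$, where $0<4\eta\le|v_j-v_k|$ for all $j\ne k$. In the $j$th strip, for large $|t|$, each $\xi_k$ with $k\ne j$ satisfies $|\xi_k|\ge\delta|t|$ and has the sign of $(v_j/v_k-1)t$. There (14) gives $S=S_j^\pm+O(\sqrt w\,e^{-\delta|t|})$, and the other $S_k^\pm$ are of the size of the error. Outside the strips, $S$ and all the $S_k^\pm$ are of that size.

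It remains to evaluate $|S_j|^2$. The Schur complement $\hat Y$ equals $\hat Y_j^\pm$. It is the minimum of $z^\dagger Yz$ over vectors $z$ supported in $A\cup\{j\}$ with $z_j=1$. At the minimizer $z^\dagger f=\hat f$, and hence $\hat Y'=|\hat f|^2$.

Next let $\alpha=K_{ZZ}^{-1}K_{Zj}$. The rational function

$$
\Phi(\zeta)=\frac1{\zeta+\mu_j}-\sum_{k\in Z}\frac{\alpha_k}{\zeta+\mu_k}
$$

vanishes at $\zeta=\mu_k$ for $k\in Z$, and $\zeta\Phi\to\hat c$ at infinity. Therefore

$$
\Phi(\zeta)=\frac{\hat c}{\zeta+\mu_j}\prod_{k\in Z}\frac{\zeta-\mu_k}{\zeta+\mu_k}.
$$

The residue at $-\mu_j$ is 1, which gives $\hat c=\hat c_j^\pm$. Also $\hat K=\Phi(\mu_j)=\hat c^{\,2}/(2\mu_j)$. Substitution in (14) yields (17).

Integrating (17), first in $y$ and then in $x$, gives the masses. They are positive because $Y(+\infty)-Y(-\infty)=\int ff^\dagger dx$ is positive definite, so the minimum above increases strictly.

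Finally, put $T(A)=\log[\det Y_A(+\infty)/\det Y_A(-\infty)]$. For either sign of $v_j$,

$$
\frac{m_j^+-m_j^-}{v_j}=\big[T\{k:v_k^{-1}\ge v_j^{-1}\}-T\{k:v_k^{-1}>v_j^{-1}\}\big]-\big[T\{k:v_k^{-1}\le v_j^{-1}\}-T\{k:v_k^{-1}<v_j^{-1}\}\big].
$$

On summing over $j$, each bracket telescopes to $T\{1,\dots,N\}$. The total is zero. ∎

With $w=\operatorname{sech}^2x$, Theorem 1 gives $N$ exponentially localized dromions that overtake one another or collide head on. Each keeps its speed, and (17) gives its change of shape and position.

### 4.3 Comparison with the three-function family

Every solution of the form (2) satisfies $(\log S)_{x\tau}=|S|^2$ where $S\neq0$. Hence the quantity

$$
\Delta=SS_{x\tau}-S_xS_\tau-|S|^2S^2
$$

vanishes on that family.

For (5), put $\nu=\beta^\dagger M^{-1}\beta$. Then $S_\tau=\beta'^\dagger\psi-\nu S$ and $\nu_x=-|S|^2$. With the choice (16) this gives

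$$
\Delta=\sum_{j<k}(\mu_k-\mu_j)\beta_j\beta_k\,(\psi_j\psi_{k,x}-\psi_{j,x}\psi_k).
$$

As $\tau\to-\infty$, the vector $\psi$ tends to $\psi^0=\Omega^{-1}\chi$, and the product $\beta_j\beta_k$ with the two smallest exponents dominates. Now $\psi^0\psi^{0\dagger}=-(\Omega^{-1})_x$, and $\Omega$ is strictly increasing in $x$. The components of $\psi^0$ are thus independent on every interval, so none of their Wronskians vanishes identically.

It follows that $\Delta\not\equiv0$ for $N\ge2$. No choice of the three functions in (2) produces these solutions.

### 4.4 Accelerated dromions

The vector $\beta(\tau)$ contains $N$ arbitrary functions. They can be used to steer the dromions separately.

**Theorem 2.** *Let $w$ be an envelope. Let $\eta_1(t),\dots,\eta_N(t)$ be smooth functions whose derivatives take values in a compact subset of $\mathbb R\setminus\{0,1\}$. Then (1) has a smooth solution with $|L-V|\le C$ and*

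$$
|S|\le C\sqrt{w(x)}\sum_je^{-\delta|y-\eta_j(t)|}.
$$

*Moreover, $\int|S(x,\eta_j(t),t)|^2dx\ge c_0$ whenever $|\eta_k(t)-\eta_j(t)|\ge C$ for all $k\ne j$.*

*Proof.* Choose distinct $\lambda_j$ with the sign of $\eta_j'(1-\eta_j')$. The map $t\mapsto t-\eta_j(t)$ is a diffeomorphism of $\mathbb R$, so we may define $\gamma_j$ by

$$
\gamma_j(t-\eta_j(t))=\lambda_j\eta_j(t).
$$

Its derivative $\lambda_j\eta_j'/(1-\eta_j')$ lies between two positive constants. Take

$$
\beta_j=e^{\gamma_j(\tau)+ij\omega\tau},\qquad B=\int_{-\infty}^\tau\beta\beta^\dagger d\tau',\qquad D_2=\operatorname{diag}(e^{\gamma_j}),
$$

and keep $D_1=\operatorname{diag}(e^{\lambda_js})$.

The diagonal entries of $K$ lie between positive constants that do not depend on $\omega$. One integration by parts shows that the other entries are $O(1/\omega)$. For large $\omega$, Lemma 2 therefore applies, and $|\hat c|\ge\frac12$.

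Here $\xi_j=\lambda_jy-\gamma_j(t-y)$ vanishes at $y=\eta_j(t)$. Its $y$-derivative is a value of $\lambda_j/(1-\eta_j')$, which has a fixed sign and is bounded away from zero. Hence $|\xi_j|\ge\delta|y-\eta_j(t)|$, and the upper bounds follow from (13).

The lower bound follows from (14) at $\xi_j=0$. Indeed $\int|\hat f|^2dx=\hat Y(+\infty)-\hat Y(-\infty)>0$ for each of the finitely many sets $A$. ∎

The common track $x=0$ can also be bent into any smooth curve $x=X(y)$. Direct substitution shows that (1) is preserved by

$$
S\mapsto e^{-iX'x/2}S(x-X,y,t),\qquad L\mapsto L(x-X,y,t)-\tfrac14X'^2-\tfrac12X''x .
$$

For $X=\kappa y$, the dromions of Theorem 1 have velocity vectors $(\kappa v_j,v_j)$.

## 5. The size of the long wave

### 5.1 A flux inequality

Let $(S,L)$ be any smooth solution. Fix $\tau$ and $s_1<s_2$, and let $\|\cdot\|$ denote the norm of $L^2(s_1,s_2)$. Define

$$
r(x)=\|S\|,\qquad h(x)=\|S_s\|,\qquad \ell(x)=\max_{s_1\le s\le s_2}\max(-L,0),\qquad J(x)=2\operatorname{Im}\int_{s_1}^{s_2}S^*S_x\,ds .
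$$

The first equation of (3) gives the mass balance

$$
J'(x)=|S(x,s_2,\tau)|^2-|S(x,s_1,\tau)|^2 . \tag{18}
$$

Where $r>0$, we have

$$
rr''+r'^2=\|S_x\|^2+\operatorname{Re}\int S^*(iS_s+LS)\,ds\ge\|S_x\|^2-rh-\ell r^2 .
$$

The real and imaginary parts of $\int S^*S_x\,ds$ are $rr'$ and $J/2$. The Cauchy–Schwarz inequality therefore gives $r^2r'^2+J^2/4\le r^2\|S_x\|^2$. Combining the two estimates,

$$
\tfrac14J^2\le r^3r''+\ell r^4+hr^3 . \tag{19}
$$

This is a one-sided, time-dependent version of Milne's amplitude equation. It uses no bound on the derivatives of $L$.

### 5.2 The threshold

**Theorem 3.** *Let $w$ be an envelope and let $(S,L)$ be a smooth solution of (1). Suppose that as $|x|\to\infty$, uniformly on bounded sets of $(y,t)$,*

$$
|S|^2=O(w),\qquad |S_t+S_y|=o(w^{-3/2}),\qquad \max(-L,0)=o(w^{-2}). \tag{20}
$$

*Then $\int|S|^2dx$ is a function of $t-y$ alone. In particular:*

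*(i) If $\iint|S|^2dx\,dy<\infty$ at one time, then for every $v\ne1$ and $R>0$ the mass in the strip $|y-vt|\le R$ tends to zero as $|t|\to\infty$. Thus every dromion has speed 1.*

*(ii) If $\int|S|^2dx\to0$ as $t\to\infty$, uniformly in $y$, then $S\equiv0$. Thus there are no instantons.*

*Proof.* By (18) and the integrability of $w$, the limits $J(\pm\infty)$ exist. By (20), $r$ is bounded and $\ell r^4+hr^3\to0$.

Suppose that $J(+\infty)\ne0$. For large $x$ we then have $r>0$, and (19) gives

$$
r''\ge\frac{J(+\infty)^2}{8r^3}\ge c_0 .
$$

This is impossible for a bounded function. Hence $J(+\infty)=0$, and in the same way $J(-\infty)=0$. Integrating (18) shows that $\int|S|^2dx=m(\tau)$ does not depend on $s$.

In (i), $m$ is integrable, and the mass in the strip is the integral of $m$ over $|\tau-(1-v)t|\le R$. This tends to zero. In (ii), letting $s\to\infty$ at fixed $\tau$ gives $m(\tau)=0$. ∎

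The solutions of Theorem 1 satisfy the first two conditions in (20), and they have $L=-(1+o(1))w^{-2}$. So, for every envelope, $o(w^{-2})$ cannot be replaced by $O(w^{-2})$. For dromions with $|S|=O(e^{-a|x|})$ the threshold is $L\sim-e^{4a|x|}$.

The instanton of [5] lies at the same threshold. There $\phi_1=\tanh(ax)\operatorname{sech}(by)$ up to translations. For $y\neq0$, $\theta_x$ then grows like $e^{2|ax|}$, and the long wave contains the term $-\theta_x^2$. By Theorem 3 this growth cannot be removed.

### 5.3 Bounded long waves

Theorem 3 rules out exactly localized dromions of speed $v\ne1$ when $L$ is bounded. They survive, however, if small tails are allowed, and the cost can be determined.

**Theorem 4.** *Let $S$ be a solution from Theorem 1 with $w=\operatorname{sech}^2x$ and all $v_j\ne1$.*

*(i) There is a constant $C$ such that, for all small $\varepsilon>0$, equation (1) has a smooth solution $(S^\varepsilon,L^\varepsilon)$ satisfying, on all of $\mathbb R^3$,*

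$$
|S^\varepsilon-S|\le C\varepsilon,\qquad |S^\varepsilon_t+S^\varepsilon_y|\le C,\qquad |L^\varepsilon|\le C\varepsilon^{-4}.
$$

*(ii) For every $C$ there is $c_0>0$ such that, for all small $\varepsilon$, any smooth solution satisfying the first two bounds has $\inf L^\varepsilon\le-c_0\varepsilon^{-4}$.*

*Proof.* Part (i) is proved in the appendix.

For (ii), note that every $\lambda_j$ is nonzero. By Theorem 1(i), $\int|S|^2dx\to0$ as $s\to\infty$ at fixed $\tau$. We can therefore fix $\tau$ and $s_1<s_2$ so that the values of this integral at $s_1$ and $s_2$ differ by some $d>0$.

Define $R$ by $\operatorname{sech}R=\varepsilon$, and form $r,h,\ell,J$ from $(S^\varepsilon,L^\varepsilon)$. Since $\varepsilon\sqrt R\to0$, equation (18) gives $|J(R)-J(-R)|\ge d/2$ for small $\varepsilon$.

On $R\le|x|\le R+1$ we have $|S^\varepsilon|=O(\varepsilon)$, so $J$ varies there by $O(\varepsilon^2)$. On one of these two unit intervals, therefore, $|J|\ge d/8$ and $0<r\le C'\varepsilon$. The second difference of $r$ over that interval shows that $r''\le8C'\varepsilon$ at some point of it. Since $h$ is bounded, (19) at that point gives

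$$
\frac{d^2}{256}\le C'^4\varepsilon^4\ell+O(\varepsilon^3).
$$

Hence $\ell\ge c_0\varepsilon^{-4}$. ∎

## 6. Conclusion

The LSRI equation has multidromions with any distinct nonzero phase velocities, and with prescribed accelerated motions. They are determinant solutions whose entries are obtained from a linear ordinary differential equation, and they contain an arbitrary envelope and an arbitrary track. The trilinear equation of the truncated expansion cannot produce them.

Exact localization at a speed other than 1 requires a flux through $x=\pm\infty$, and hence a long wave of size $w^{-2}$. This explains the unit speed of the earlier dromions. With a bounded long wave, the same collisions occur up to tails of height $\varepsilon$, at the optimal cost $\varepsilon^{-4}$.

All the dromions constructed here share one track. We have not treated dromions that have different transverse speeds and also lie on diverging tracks.

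## Appendix. Proof of Theorem 4(i)

All constants in this appendix are independent of $\varepsilon$.

**The modified background.** Let $\operatorname{sech}R=\varepsilon$ and $w_\varepsilon=\operatorname{sech}^2\zeta(x)$. Here $\zeta$ is smooth, odd and nondecreasing, equals $x$ on $[0,R]$ and $R+\frac12$ on $[R+1,\infty)$, and has uniformly bounded first and second derivatives.

Then $w_\varepsilon=w$ on $[-R,R]$, and $w_\varepsilon$ is comparable to $\varepsilon^2$ elsewhere. The potential (6) built from $w_\varepsilon$ satisfies $|V_\varepsilon|\le C\varepsilon^{-4}$. For $|x|\ge R+1$ we have $w_\varepsilon=1/p$ and $V_\varepsilon=-p^2$, with a constant $p$ comparable to $\varepsilon^{-2}$. In that region the solutions of (7) are combinations of $e^{\pm ik_jx}$, where

$$
ik_j=i(p^2-i\lambda_j)^{1/2}=ip+\frac{\lambda_j}{2p}+O(p^{-3}). \tag{A.1}
$$

Put $x_0=-R-1$ and $\sigma_j=\operatorname{sgn}\lambda_j$. Let $f_j$ be the solution that equals $g_{\sigma_j}(x_0)e^{i\sigma_jk_j(x-x_0)}$ for $x\le x_0$. It decays at $-\infty$, so $Y=\int_{-\infty}^xff^\dagger dx'$ is positive definite and satisfies (10). With $\beta$ and $B$ from (16), Lemma 1 gives a smooth solution $(S^\varepsilon,L^\varepsilon)$.

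**The region $|x|\le R$.** By (A.1),

$$
Y(x_0)=Y^0+O(p^{-2}),\qquad (a_j,b_j)(x_0)=(1,0)\text{ or }(0,1),\ \text{up to }O(p^{-2}),
$$

according as $\lambda_j>0$ or $\lambda_j<0$. Both $\int_{x_0}^{-R}w_\varepsilon\,dx$ and $\int_{-\infty}^{-R}w\,dx$ are $O(\varepsilon^2)$. At $x=-R$, therefore, the quantities $a_j,b_j,Y$ differ from those of Theorem 1 by $O(\varepsilon^2)$.

On $[-R,R]$ both sets of quantities obey the same equations (8) and (10). By Gronwall's inequality the difference stays $O(\varepsilon^2)$. Formula (15) then gives $|S^\varepsilon-S|\le C\varepsilon^2$ for $|x|\le R$.

**A uniform bound on $Y$.** Let $E=\operatorname{diag}(n_j(x))$. We claim that

$$
C^{-1}E^2\le Y(x)\le CE^2\qquad\text{for all }x. \tag{A.2}
$$

The upper bound follows from $Y>0$ and $Y_{jj}=(|a_j|^2-|b_j|^2)/\lambda_j$, which is part of (10).

For the lower bound, first let $x_0\le x\le R+1+p$. Then $\int_{x_0}^xw_\varepsilon\,dx'\le C$, so each $n_j$ is comparable to 1 by (9). Also $Y(x)\ge Y(x_0)\ge C^{-1}I$, and the bound follows.

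For every other $x$, the potential equals $-p^2$ on $[x-p,x]$. For $0\le z\le1$, (A.1) gives

$$
\sqrt p\,f_j(x-pz)=\alpha_j^-e^{-(ip^2+\lambda_j/2)z}+\alpha_j^+e^{(ip^2+\lambda_j/2)z}+O(n_jp^{-2}),\qquad |\alpha_j^-|^2+|\alpha_j^+|^2=n_j^2 .
$$

As $p\to\infty$, the Gram matrix on $[0,1]$ of these $2N$ exponentials tends to a block diagonal matrix. Its two blocks are the Gram matrices of the functions $e^{\mp\lambda_jz/2}$, which are positive definite because the $\lambda_j$ are distinct. For large $p$ we obtain

$$
Y(x)\ge\int_{x-p}^xff^\dagger dx'\ge C^{-1}E^2,
$$

which proves (A.2).

**Completion of the proof.** By (9) and (A.2), Lemma 2 applies everywhere with $w_\varepsilon$ in place of $w$, $D_1=\operatorname{diag}(e^{\lambda_js}n_j)$ and $D_2=\operatorname{diag}(\beta_j)$. It gives

$$
|S^\varepsilon|+|S_s^\varepsilon|\le C\sqrt{w_\varepsilon},\qquad |L^\varepsilon-V_\varepsilon|\le C .
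$$

For $|x|\ge R$, both $S^\varepsilon$ and $S$ are thus $O(\varepsilon)$. Together with the estimate for $|x|\le R$, this proves all three bounds. ∎
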